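\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\pr}{\mathrm{Pr}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}
\title[Commuting probability]{Positive commuting probability and commuting open subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For subgroups $H,K$ of a profinite group, let $\pr(H,K)$ be the Haar measure of the set of commuting pairs in $H\times K$. We observe that $\pr(H,K)>0$ precisely when an open subgroup of $H$ centralizes an open subgroup of $K$.

\noindent This yields short proofs of two theorems of Detomi, Morigi and Shumyatsky, which deduce virtual prosolubility (Theorem \ref{main1}) and virtual pronilpotency (Theorem \ref{main2}) from positive commuting probabilities of Sylow and Hall subgroups. The first proof needs Thompson's list of minimal simple groups, but not the classification of finite simple groups. The second is elementary.
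\end{abstract}
\maketitle

\section{Introduction}
Let $H$ and $K$ be closed subgroups of a profinite group $G$, and let $\mu$ be the normalized Haar measure of $H\times K$, that is, the Radon product of the normalized Haar measures of $H$ and $K$. The commuting probability of $H$ and $K$ is
\[\pr(H,K)=\mu\bigl(\{(x,y)\in H\times K\mid xy=yx\}\bigr).\]

L\'evai and Pyber \cite{LP} proved that $\pr(G,G)>0$ forces $G$ to be virtually abelian. As usual, $G$ is said to have a property virtually when one of its open subgroups has it. Commuting probabilities of Sylow subgroups were investigated for finite groups in \cite{DLMS}, and for profinite groups by Detomi, Morigi and Shumyatsky \cite{DMS}. Our aim is to give simpler proofs of both main results of \cite{DMS}. The first one is as follows.

\begin{theorem}\label{main1}
Suppose that $P$, $Q_3$ and $Q_5$ are Sylow subgroups of a profinite group $G$ for the primes $2$, $3$ and $5$, respectively. If $\pr(P,Q_3)>0$ and $\pr(P,Q_5)>0$, then $G$ is virtually prosoluble.
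\end{theorem}

The proof in \cite{DMS} bounds the insoluble length of the finite quotients of an open subgroup, obtains a normal series from results of Wilson \cite{Wilson}, and argues by induction along that series. It uses two consequences of the classification of finite simple groups, namely the Schreier conjecture and \cite[Theorem 2.2]{BFMMNSST}. The recent generalization by Detomi, Guralnick, Morigi and Shumyatsky \cite{DGMS2} is proved along the same lines.

None of these tools is needed here. The only deep result we quote is Thompson's determination of the minimal simple groups \cite{thompson}, which rests on the Odd Order Theorem \cite{FT} and is also invoked in \cite{DMS}. Some input of this kind is unavoidable. Indeed, Theorem \ref{main1}, applied to an infinite Cartesian power of a finite group, shows that groups of odd order and groups of order prime to $15$ are soluble.

In the second result $\pi(G)$ is the set of primes dividing the order of some finite continuous quotient of $G$.

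\begin{theorem}\label{main2}
Suppose that, for each $\pi\subseteq\pi(G)$, the prosoluble group $G$ has a Hall $\pi$-subgroup $H_\pi$ and a Hall $\pi'$-subgroup $H_{\pi'}$ with $\pr(H_\pi,H_{\pi'})>0$. Then $G$ is virtually pronilpotent.
\end{theorem}

In \cite{DMS} this is proved by showing that the Fitting subgroup is nontrivial and then treating metapronilpotent groups, in several cases, by means of coprime action. Our argument produces the open pronilpotent subgroup directly.

Both simplifications have the same source. The approach of \cite{DMS} extracts from $\pr(H,K)>0$ an open subgroup of $H$ whose elements have centralizers of bounded index in $K$. If one does not ask for bounds, which the two theorems do not require, one gets open subgroups of $H$ and $K$ that actually commute. This is proved in Section \ref{general}. Theorems \ref{main1} and \ref{main2} are deduced in Sections \ref{soluble} and \ref{nilpotent}, which are independent of each other.

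\section{A general fact on commuting probabilities}\label{general}

From now on, subgroups of profinite groups are closed. Besides the basic properties of the Haar measure, we use only standard Sylow theory (see \cite[Section 2.3]{RZ}). In particular, if $H$ is a Hall $\pi$-subgroup of $G$ and $N$ is normal in $G$, then $H\cap N$ and $HN/N$ are Hall $\pi$-subgroups of $N$ and $G/N$. Sylow and Hall subgroups are allowed to be trivial.

\begin{proposition}\label{open}
Let $H,K$ be subgroups of a profinite group $G$. Then $\pr(H,K)>0$ if and only if $[H\cap N,K\cap N]=1$ for some open normal subgroup $N$ of $G$.
\end{proposition}

\begin{proof}
Let $C$ be the set of commuting pairs in $H\times K$. It is closed, hence compact. For an open normal subgroup $N$ of $G$ put
\[U_N=(H\cap N)\times(K\cap N).\]
These open subgroups form a base of neighbourhoods of the identity in $H\times K$. If $U_N\subseteq C$, then $\mu(C)\ge\mu(U_N)>0$.

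Conversely, let $\mu(C)>0$. By outer regularity, $C$ lies in an open subset $W$ of $H\times K$ with $\mu(W\setminus C)<\mu(C)/3$. Cover $C$ by finitely many cosets $U_{N_i}c_i$ contained in $W$, and let $N=\bigcap_i N_i$. Then $U_NC\subseteq W$. Thus, for $u\in U_N$, left multiplication by $u$ maps the set
\[E_u=\{c\in C\mid uc\notin C\}\]
into $W\setminus C$, and so $\mu(E_u)<\mu(C)/3$.

Take any $a\in H\cap N$ and $b\in K\cap N$. The three sets $E_{(a,1)}$, $E_{(1,b)}$ and $E_{(a,b)}$ are too small to cover $C$. Hence there is a pair $(x,y)$ such that
\[(x,y),\quad (ax,y),\quad (x,by),\quad (ax,by)\]
all belong to $C$. Both $x$ and $ax$ commute with $y$ and with $by$. Therefore $a$ commutes with $y$ and with $by$, and hence with $b$.
\end{proof}

The case $H=K=G$ is the theorem of L\'evai and Pyber, and for $K=G$ a related quantitative result is in \cite{AS}. We have not seen the statement for two arbitrary subgroups, but the method is not new. The estimate for $\mu(E_u)$ is the classical Steinhaus--Weil argument. Its form for several translates is \cite[Theorem 2.1]{SAE}, and in \cite[Theorem 3.1]{SAE} four translates are used to find an open abelian subgroup in a compact group with an automorphism inverting many elements. One could also obtain the proposition by combining \cite[Lemma 2.4]{DMS}, \cite[Lemma 7.1]{DGMS1} and the bound $3/4$ for noncommuting finite subgroups from \cite{DLMS}.

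\section{Theorem \ref{main1}}\label{soluble}

Proposition \ref{open} will reduce the theorem to finite groups with commuting Sylow subgroups. These are handled by two routine lemmas, for which no novelty is claimed.

A minimal simple group is a finite nonabelian simple group whose proper subgroups are soluble. Thompson's theorem \cite[Corollary 1]{thompson} implies the following.

\begin{theorem}\label{minimal}
Each minimal simple group is isomorphic to $\PSL(2,q)$ for a prime power $q$, to a Suzuki group $\Sz(2^m)$ for an odd $m\ge3$, or to $\PSL(3,3)$.
\end{theorem}

By a section of a finite group we mean a quotient of a subgroup. We write $D_{10}$ for the dihedral group of order $10$.

\begin{lemma}\label{three}
Every finite insoluble group has a section isomorphic to $S_3$, $A_4$ or $D_{10}$.
\end{lemma}

\begin{proof}
An insoluble section of least order is a minimal simple group, so it suffices to inspect the groups in Theorem \ref{minimal}. For even $q$ the group $\PSL(2,q)$ contains $\PSL(2,2)\cong S_3$, and for odd $q$ it contains $A_4$ \cite[II.8.27]{Huppert}. The group $\Sz(2^m)$ contains $\Sz(2)$, the Frobenius group of order $20$ \cite{Suzuki}, and hence contains $D_{10}$. Finally, $\PSL(3,3)=\SL(3,3)$ contains $\SL(2,3)$, which maps onto $A_4$.
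\end{proof}

The next lemma can also be derived from Wielandt's theorem on nilpotent Hall subgroups \cite{Wielandt}, but the Frattini argument is enough.

\begin{lemma}\label{frattini}
Let $p,q$ be distinct primes and let $G$ be a finite group in which some Sylow $p$-subgroup centralizes some Sylow $q$-subgroup. If $X$ is a section of $G$ and $V$ is a normal $q$-subgroup of $X$, then $p$ does not divide $|X/C_X(V)|$.
\end{lemma}

\begin{proof}
Write $X=L/M$, and let $R$ be a Sylow $q$-subgroup of the preimage of $V$ in $L$. Then $V=RM/M$, and $L=N_L(R)M$ by the Frattini argument. So $X/C_X(V)$ is a quotient of $N_L(R)/C_L(R)$, which embeds in $N_G(R)/C_G(R)$. Since $R$ lies in a conjugate of the given Sylow $q$-subgroup, $C_G(R)$ contains a Sylow $p$-subgroup of $G$. Hence $p$ does not divide $|N_G(R)/C_G(R)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Proposition \ref{open} to the pairs $P,Q_3$ and $P,Q_5$, and intersect the two resulting subgroups. This gives an open normal subgroup $N$ of $G$ such that $P\cap N$ centralizes both $Q_3\cap N$ and $Q_5\cap N$. These three intersections are Sylow subgroups of $N$. Thus, in any finite continuous quotient $\bar N$ of $N$, a Sylow $2$-subgroup centralizes a Sylow $3$-subgroup and a Sylow $5$-subgroup.

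Now use Lemma \ref{frattini} with $(p,q)=(2,3)$, $(3,2)$ and $(2,5)$, taking for $V$ the normal Sylow $q$-subgroup of $S_3$, $A_4$ and $D_{10}$, respectively. It shows that none of these three groups is a section of $\bar N$. By Lemma \ref{three}, $\bar N$ is soluble. Hence $N$ is prosoluble.
\end{proof}

\begin{remark}
{\rm Proposition \ref{open} also shortens the proof of \cite[Theorem 1.1]{DGMS2}, which says that $G$ is virtually pro-$p$-soluble if $\pr(P,Q)>0$ for a Sylow $2$-subgroup $P$ and a Sylow $p$-subgroup $Q$, where $p$ is odd. Choose an open normal subgroup $N$ with $[P\cap N,Q\cap N]=1$. In each composition factor of a finite continuous quotient of $N$, a Sylow $2$-subgroup centralizes a Sylow $p$-subgroup, so all classes of $p$-elements have odd size. By \cite[Theorem 2.2]{BFMMNSST}, a nonabelian finite simple group of order divisible by $p$ has a class of $p$-elements of even size. So $N$ is pro-$p$-soluble. Unlike the proof above, this remark depends on the classification.}
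\end{remark}

\section{Theorem \ref{main2}}\label{nilpotent}

For Hall subgroups, Proposition \ref{open} takes the following form.

\begin{lemma}\label{split}
Let $H_\pi$ and $H_{\pi'}$ be a Hall $\pi$-subgroup and a Hall $\pi'$-subgroup of a profinite group $G$, with $\pr(H_\pi,H_{\pi'})>0$. Then $G$ has an open normal subgroup $N_\pi$ in which every $\pi$-element commutes with every $\pi'$-element.
\end{lemma}

\begin{proof}
By Proposition \ref{open} there is an open normal subgroup $N_\pi$ such that $A=H_\pi\cap N_\pi$ centralizes $B=H_{\pi'}\cap N_\pi$. As $A$ and $B$ are Hall subgroups of $N_\pi$ for complementary sets of primes, we have $N_\pi=AB$, and therefore $N_\pi=A\times B$. So the $\pi$-elements of $N_\pi$ lie in $A$ and the $\pi'$-elements lie in $B$.
\end{proof}

The idea of testing the hypothesis on a set $\pi$ that separates many pairs of primes is taken from \cite[Section 4]{DMS}. We combine it with the familiar fact that every edge of a graph meets a maximal matching.

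\begin{proof}[Proof of Theorem \ref{main2}]
For each $\pi\subseteq\pi(G)$ fix a subgroup $N_\pi$ as in Lemma \ref{split}. Call a pair $\{p,q\}$ of distinct primes in $\pi(G)$ \emph{bad} if some $p$-element of $G$ fails to commute with some $q$-element of $G$. Choose a maximal family $\{p_i,q_i\}$, $i\in I$, of pairwise disjoint bad pairs, and put
\[\pi=\{p_i\mid i\in I\},\qquad \sigma=\{p_i,q_i\mid i\in I\}.\]

Note that $p_i\in\pi$ and $q_i\notin\pi$ for every $i$. If neither $p_i$ nor $q_i$ divided $|G:N_\pi|$, then all $p_i$-elements and all $q_i$-elements of $G$ would lie in $N_\pi$, and the pair $\{p_i,q_i\}$ would not be bad. So each of our disjoint pairs contains a prime divisor of the integer $|G:N_\pi|$. It follows that $\sigma$ is finite, and so
\[N=\bigcap_{p\in\sigma}N_{\{p\}}\]
is open in $G$ (with $N=G$ if $\sigma$ is empty).

Let $p,q\in\pi(G)$ be distinct, and let $x\in N$ be a $p$-element and $y\in N$ a $q$-element. If $p\in\sigma$, then $x,y\in N_{\{p\}}$, so they commute. The same holds if $q\in\sigma$. If neither prime is in $\sigma$, then by maximality $\{p,q\}$ is not bad, and again $x$ and $y$ commute. Thus Sylow subgroups of $N$ for different primes centralize each other. Hence every finite continuous quotient of $N$ is nilpotent, that is, $N$ is pronilpotent.
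\end{proof}

\end{document}
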